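\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\itparagraph}[1]{\textit{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\vO}{v_{\mathtt{O}}}
\newcommand{\vL}{v_{\mathtt{L}}}
\newcommand{\hv}{\hat v}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Non-manipulability of Pacing in Budgeted Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidder who paces her budget with a feedback controller is predictable, and a strategic competitor can plan against her. Fikioris, Sivan, and Tardos showed that over $T$ auctions the proportional controller holds such an optimizer to her Budgeted Stackelberg Equilibrium value plus $O(T^{2/3})$, under an assumption on the value distribution. We remove the assumption and determine the optimal error term.

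First, we give a deterministic controller with three scalar variables whose error is $O(\sqrt T)$ for \emph{every} joint distribution of values, in second-price auctions and in first-price auctions with announced prices. It never exceeds its budget, and in second-price auctions it has $O(\sqrt T)$ regret on every stationary interval. Second, we prove an $\Omega(\sqrt T)$ lower bound for every learner whose bidding rule is predictable and who is not told the optimizer's budget. Third, we show that a new controller is needed: the proportional controller has error $\Omega(T^{2/3})$ for every step size.
\end{abstract}

\section{Introduction}

Bidders in online advertising rarely choose their bids by hand. They set a budget, and a learning algorithm scales their values by a \emph{pacing multiplier} that it adjusts as money is spent \cite{BG19,BLM23}. A competitor who knows the algorithm, called the \emph{optimizer}, can steer it. Without budgets, the benchmark for what she should earn is her Stackelberg value, and a series of works identifies the learners that hold her to it \cite{BMSW18,DSS19,MMSS22}.

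Fikioris, Sivan, and Tardos \cite{FST26a} extended this theory to two budgeted bidders. They defined the \emph{Budgeted Stackelberg Equilibrium} (BSE), whose per-round value we denote by $\opt$. Call the optimizer's expected total value minus $\opt\cdot T$ her \emph{excess}. Their main theorem bounds the excess against the proportional controller with step size $\eta$ by $O(T\sqrt\eta+1/\eta)$, which is $O(T^{2/3})$ for the best $\eta$. It assumes that the two players' values satisfy $\PR[0<\vL<\e\vO]=0$ for some $\e>0$. This excludes even independent uniform values, and they show that without it the excess can be $T^{1-\delta}$ for arbitrarily small $\delta>0$. Is $T^{2/3}$ the true rate for this controller? Can another learner do better, and for all distributions? What is the best possible rate?

\paragraph{Our Contributions}
We answer all three questions.

\itparagraph{A Controller with $O(\sqrt T)$ Excess}
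Our \emph{share controller} divides the output of a multiplicative pacing rule by the learner's recent share of all money spent, and it caps her bids at a slowly rising level. It holds the excess to $O(\sqrt T)$ for every value distribution (Theorem~\ref{thm:main}), knowing neither the distribution nor the optimizer's budget. This does not come at the learner's expense: in second-price auctions she has $O(\sqrt T)$ regret on every interval with stationary competition (Theorem~\ref{thm:regret}).

The controller uses the price paid by the winner, which the learner always knows in a second-price auction. In a first-price auction the price must be announced. If it is not, we obtain the slightly weaker bound $O(\sqrt T\log^{3/2}T)$, again for every distribution (Appendix~\ref{app:first}). We do not know whether the logarithm is needed there.

\itparagraph{A Matching Lower Bound}
For one fixed distribution, every predictable learner concedes $\Omega(\sqrt T)$ excess to an optimizer with a suitable budget (Theorem~\ref{thm:lower}). The learner may know the distribution and need not use pacing. The bound does not cover learners who randomize in secret.

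\itparagraph{The Limits of the Proportional Controller}
The bound of \cite{FST26a} is tight for every step size. On the other hand, their controller has excess $o(T/\log T)$ on every distribution, so its non-manipulability needs no assumption (Theorem~\ref{thm:prop}).

\paragraph{Technical Overview}
As in \cite{FST26a}, we relax the optimizer's budget with a Lagrange multiplier and build a potential from a monotone dual variable $a(\lambda)$, which prices the learner's spending at multiplier $\lambda$. The two weaknesses of their theorem correspond to two features of $a$.

\itparagraph{Jumps of the Dual Variable}
At a jump of $a$, the optimizer can change how much she buys without changing the learner's expected payment, and so she can buy whenever noise makes the multiplier low (Section~\ref{sec:warmup}). The share controller reacts to these purchases. In the analysis, this lets us move along the graph of $a$ with its jumps filled in. In suitable coordinates the filled graph is Lipschitz with a constant independent of $T$, so no smoothing error arises (Section~\ref{sec:upper}).

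\itparagraph{The Tail of the Dual Variable}
The additive update needs $\int^\infty a(\lambda)\,d\lambda<\infty$, which can fail. We prove that $\int^\infty a(\lambda)\,d\lambda/\lambda<\infty$ always holds, and this is what a multiplicative update needs. The cap controls the large payments that such an update would otherwise permit.

\itparagraph{Hiding the Budget}
For the lower bound, we make the optimizer's budget a function of the same coins that randomize her bids. The learner then tends to overspend exactly when the optimizer turns out to be rich (Section~\ref{sec:lower}).

\subsection*{Related Work}

\itparagraph{Learner vs Optimizer with Budgets}
The closest work is \cite{FST26a}, from which we take the model, the benchmark, the dual variable and the use of a potential. When all values equal $1$, the proportional controller already has $O(\sqrt T)$ excess \cite{FKKMT26}. For finite normal-form games, \cite{FST26b} obtain $O(\sqrt T)$ excess and interval regret with a randomized learner that receives full-information feedback. Their excess bound grows polynomially with the numbers of actions. As those authors point out, it does not cover Bayesian auctions, where an action is an entire bidding function. Without budgets, simple bidding algorithms are robust against a strategic seller \cite{KSS24,CLWZ26,Zha26}.

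\itparagraph{Borrowed Techniques}
Multiplicative updates of a pacing multiplier are standard in dual mirror descent \cite{BLM23}. Our parametrization of a monotone graph is a logarithmic version of Minty's \cite{Min62}, and our potential is modeled on the Moreau envelope \cite{Mor65}. The lower bound is inspired by Kyle's model of insider trading \cite{Kyl85}. Appendix~\ref{app:first} adapts calibration against threshold functions \cite{OKK25}.

\section{Repeated Budgeted Auctions}\label{sec:model}

We use the model of \cite{FST26a}. In each of $T$ rounds, a pair $(\vL,\vO)\in[0,1]^2$ is drawn from a distribution $\mathcal D$, independently of the past. Each player sees her own value and bids. The higher bid wins, with ties going to the learner. The winner pays her own bid (first-price) or the other bid (second-price). Each player maximizes the total value she wins and must respect her budget with probability $1$.

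We measure money in units of the learner's per-round budget, so the learner has $T$ and the optimizer has $\rho T$ for some $\rho>0$. We assume $\PR[\vL>0]>0$, since otherwise the BSE is undefined. We write $V_t$ for the value the optimizer wins in round $t$, $Y_t$ for the learner's payment, and $\E_t$ for expectation given the past. As in \cite{FST26a}, asymptotic notation hides dependence on $\mathcal D$ and $\rho$.

\paragraph{Budgeted Stackelberg Equilibrium}
An \emph{action} is a possibly randomized function $\hv:[0,1]\to[0,2]$. It stands for bidding $\lambda\hv(\vO)$ when the learner bids $\lambda\vL$, so it wins when $\hv(\vO)>\vL$. (Values above $2$ never help.) It gives the optimizer expected value $U=\E[\vO\one{\text{win}}]$. The optimizer's and the learner's expected payments are $\lambda P$ and $\lambda Q$, where
\[
(P,Q)=\begin{cases}
\big(\E[\vL\one{\text{win}}],\ \E[\hv\one{\text{lose}}]\big)&\text{in second-price},\\
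\big(\E[\hv\one{\text{win}}],\ \E[\vL\one{\text{lose}}]\big)&\text{in first-price}.
\end{cases}
\]
Note that $Q\le1$ and that the set of triples $(U,P,Q)$ is convex. The BSE value is
\[
\opt=\opt(\rho)=\sup\Big\{\sum_i q_iU_i\ :\ \sum_iq_i\lambda_iP_i\le\rho,\quad \lambda_iQ_i\ge1\ \ \forall i\Big\},
\]
where the supremum is over finitely many pairs of an action and a multiplier $\lambda_i$, with probability weights $q_i$. Two pairs suffice \cite[Lemma 2.2]{FST26a}.

\paragraph{Learning Algorithms}
The \emph{proportional controller} of \cite{FST26a} bids $\lambda_t\vL$ and sets
\begin{equation}\label{eq:prop}
\lambda_{t+1}=\lambda_t+\eta(1-Y_t),\qquad \lambda_1\in[0,1],\quad\eta\in(0,1).
\end{equation}
Since $Y_t\le\lambda_t$, we have $\lambda_{t+1}\ge(1-\eta)\lambda_t+\eta$. Hence $\lambda_t\ge\lambda_1$ and $\sum_{s\le t}Y_s\le t$ for all $t$.

The \emph{share controller} uses $\eta=1/(12\sqrt T)$ and starts from $Z_1=1/2$, $u_1=1$, $M_1=3$. In round $t$ it bids
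\[
\min\{\lambda_t\vL,\,M_t\},\qquad\text{where }\lambda_t=Z_t/u_t .
\]
If the optimizer wins at a price $p_t<M_t$, it records $X_t=\min\{p_t,\lambda_t\}$; otherwise $X_t=0$. If she wins at a price $p_t\ge M_t$, we call $t$ a \emph{cap round} and set $H_t=1$; otherwise $H_t=0$. The update is
\begin{equation}\label{eq:share}
Z_{t+1}=Z_te^{\eta(1-Y_t)},\qquad
u_{t+1}=\begin{cases}1-(1-u_t)e^{-\eta Y_t}&\text{if the learner won},\\ u_te^{-\eta X_t}&\text{if she lost},\end{cases}
\qquad M_{t+1}=M_t+\eta H_t .
\end{equation}
Thus $u_t\in(0,1]$ is the learner's exponentially discounted share of the recorded spending. At most one of $X_t,Y_t$ is nonzero, and $X_t+Y_t\le\min\{\lambda_t,M_t\}$. Also $\eta M_t\le3\eta+\eta^2T\le1/3$.

\begin{lemma}\label{lem:budget}
Let $\pi_t=(1-u_t)/Z_t$. For arbitrary competing bids, $0\le\pi_t\le1$, $Z_t\ge1/2$, and $\sum_{s\le t}Y_s\le t$ for all $t$. In particular, the share controller never exceeds its budget.
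\end{lemma}

\begin{proof}
In both cases of \eqref{eq:share},
\begin{equation}\label{eq:pi}
\pi_{t+1}=e^{-\eta}\Big(\pi_t+\frac{1-e^{-\eta X_t}}{\lambda_t}\Big).
\end{equation}
Since $\pi_1=0$ and $X_t\le\lambda_t$, induction gives $\pi_{t+1}\le e^{-\eta}(1+\eta)\le1$. Hence $1/\lambda_t=1/Z_t-\pi_t\ge1/Z_t-1$.

If $Z_t\ge3/4$, then $Z_{t+1}\ge Z_t(1-\eta M_t)\ge1/2$. If $1/2\le Z_t<3/4$, then $Y_t-1\le\lambda_t-1\le\frac{2Z_t-1}{1-Z_t}\le8(Z_t-\frac12)$, so $Z_{t+1}\ge Z_t-6\eta(Z_t-\frac12)\ge1/2$. Finally, $\sum_{s\le t}Y_s=t-\eta^{-1}\log(Z_{t+1}/Z_1)\le t$.
\end{proof}

\paragraph{Lagrangian Relaxation}
We use the duality of \cite[Lemma 3.3]{FST26a} in the following form.

\begin{lemma}\label{lem:dual}
Either $\opt\ge\E[\vO]$, or there is a $\mu>0$ such that, with $R=\opt-\mu\rho$ and $w=(U-R)/\mu$, every action satisfies $wQ\le P$.
\end{lemma}

\begin{proof}
The constant action $\delta$ has $Q>0$ for small $\delta>0$, and $P/Q\to0$ as $\delta\to0$. So $\opt(\cdot)$ is finite, nondecreasing and concave on $(0,\infty)$. Let $\mu\ge0$ be a supergradient at $\rho$. An action with $Q>0$, paired with $\lambda=1/Q$, is feasible for every budget above $P/Q$. Hence $U\le R+\mu P/Q$. If $\mu>0$, this is the claim, which is trivial for $Q=0$. If $\mu=0$, mixing the constant action $2$ with a vanishing probability of $\delta$ gives $\opt\ge\E[\vO]$.
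\end{proof}

In the first case the excess is never positive, so in all upper bounds we assume the second. We can now state our results.

\begin{theorem}\label{thm:main}
Fix any value distribution and any $\rho>0$, and consider second-price auctions, or first-price auctions with announced prices. Against the share controller, every strategy of the optimizer has expected total value at most $\opt\cdot T+O(\sqrt T)$.
\end{theorem}

\begin{theorem}\label{thm:regret}
Consider second-price auctions and an interval $I$ of rounds in which the learner's value and the competing bid $d$ are drawn from a fixed distribution on $[0,1]\times[0,\bar d]$, independently of the past. Let $x=x(\vL,d)\in[0,1]$ be any allocation rule with $\E[d\,x]\le1$. Whatever happens outside $I$, the share controller wins expected value at least $|I|\,\E[\vL x]-O(\sqrt T)$ in $I$. The constant depends only on $\bar d$.
\end{theorem}

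Call a learner \emph{predictable} if, at the start of each round, the optimizer knows the map from $\vL$ to the learner's bid, and this bid never exceeds the learner's remaining budget. Both controllers above are predictable.

\begin{theorem}\label{thm:lower}
There are a distribution $\mathcal D$, a compact interval $J\subset(0,\infty)$ and a constant $c>0$ with the following property in second-price auctions. For all large $T$ and every predictable learner, which may depend on $\mathcal D$ and $T$, there is a $\rho\in J$ for which the optimizer can obtain expected value at least $\opt(\rho)\cdot T+c\sqrt T$.
\end{theorem}

\begin{theorem}\label{thm:prop}
The proportional controller \eqref{eq:prop} has the following properties.
\begin{enumerate}
\item[(a)] There is a second-price instance with $\vL\ge1/2$ in which, for all $\eta$ and $\lambda_1$, the optimizer can obtain excess $\Omega(\min\{T,\,T\sqrt\eta+1/\eta\})$. This is $\Omega(T^{2/3})$ for every $\eta$.
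\item[(b)] With $\eta=T^{-2/3}$ and for every distribution, the excess is at most $o(T/\log T)$ in second-price auctions and $O(T^{2/3})$ in first-price auctions.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:regret} and \ref{thm:prop}(b) are proved in Appendices~\ref{app:regret} and \ref{app:prop}. We begin with Theorem~\ref{thm:prop}(a), which explains the design of the share controller.

\section{Warm-up Example -- A Learner with Two Values}\label{sec:warmup}

Consider second-price auctions with $\vO=1$, $\vL$ uniform on $\{1/2,1\}$, and $\rho=1/2000$. Every action has $Q\le1/2$ and $P\ge U/2$. So $\lambda Q\ge1$ implies $U\le\lambda P$, and $\opt\le\rho$.

The optimizer uses two bids. With the \emph{low} bid $\lambda_t/2$ she loses, and the learner pays $\lambda_t/2$. With the \emph{high} bid $\lambda_t$ she wins at price $\lambda_t/2$ with probability $1/2$, and otherwise the learner pays $\lambda_t$. The learner's expected payment is $\lambda_t/2$ either way. The optimizer can therefore favor the high bid in cheap rounds without affecting the drift of \eqref{eq:prop}.

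\begin{proof}[Proof of Theorem~\ref{thm:prop}(a)]
Let $T$ be large. If $\eta T\le1/2$, then $\lambda_t\le3/2$ throughout. Bidding high while the budget lasts buys items at price at most $3/4$, and the excess is $\Omega(T)$. So assume $\eta T>1/2$.

Let $x_t=1-\lambda_t/2$. The optimizer bids high with probability $h_t$ and low otherwise, where $h_t=3/4$ if $\lambda_t<2$, $h_t=1/4$ if $2\le\lambda_t<3$, and $h_t=0$ if $\lambda_t\ge3$. Then $\lambda_t<4$ and $|x_t|\le1$ throughout. She stops when less than $3/2$ of her budget remains. Let $n$ be the number of rounds she plays. Her prices are below $3/2$, so $n\ge\rho T/2$.

\itparagraph{She spends her budget}
Suppose she never stopped. Rounds with $\lambda_t\ge3$ cost the learner at least $3/2$, so there are at most $2T/3$ of them. Hence at least $T/6-2$ rounds with $t\ge T/6+1$ have $h_t\ge1/4$. In each, she wins with probability at least $1/8$, at price $\lambda_t/2\ge(1-e^{-1/12})/2\ge1/26$. By Azuma's inequality she would spend at least $T/1300>\rho T$ with probability $1-e^{-\Omega(T)}$. Her expected spending is therefore at least $\rho T-O(1)$.

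\itparagraph{Her discount}
Her expected number of wins minus her expected spending is $\frac12\E\sum_{t\le n}h_tx_t$. We have $h_tx_t\ge x_t/2+|x_t|/4$, and $\E\sum_{t\le n}x_t=\E[n-\sum_{t\le n}Y_t]\ge0$. So her excess is at least $S/8-O(1)$, where $S=\E\sum_{t\le n}|x_t|$. For $t\le1+1/(2\eta)$ we have $x_t\ge1/4$, which gives $S=\Omega(1/\eta)$.

For a second bound, write $x_{t+1}=(1-\eta/2)x_t+\zeta_t$. Here $\zeta_t=0$ after a low bid, and $\zeta_t=\pm\eta\lambda_t/4$ with a fair sign after a high bid. Let $f(x)=x^2/(4\sqrt\eta)$ for $|x|\le2\sqrt\eta$ and $f(x)=|x|-\sqrt\eta$ otherwise. This function is convex and $1$-Lipschitz, and $0\le f(x_t)\le1$. We claim that
\[
\E_tf(x_{t+1})-f(x_t)\ge\eta^{3/2}/256-\eta|x_t| .
\]
If $|x_t|\ge\sqrt\eta/2$, this follows from Jensen's inequality, which bounds the left side below by $-\eta|x_t|/2$. Otherwise $1<\lambda_t<3$, $h_t\ge1/4$ and $|x_{t+1}|\le2\sqrt\eta$, so the noise adds at least $\frac14(\eta/4)^2/(4\sqrt\eta)=\eta^{3/2}/256$. Summing over $t\le n$ gives $S\ge\rho T\sqrt\eta/512-1/\eta$. The two bounds together give $S=\Omega(T\sqrt\eta+1/\eta)$.
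\end{proof}

The attack works because \eqref{eq:prop} ignores what the optimizer spends. Under the share controller, extra purchases lower $u_t$ and so raise the price.

\section{Non-manipulability of the Share Controller}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. We first construct the dual variable, then use it to bound the optimizer's value in one round, and finally charge this bound to a potential.

\subsection{The Dual Curve}

Let $A=\max\{0,\sup w\}<\infty$, where the supremum is over all actions. For $r>0$ define
\[
a(r)=\max\Big\{0,\ \sup_{\text{actions with }rQ<1}\frac{w-rP}{1-rQ}\Big\}.
\]
Up to the factor $-\mu$, this is the function $g^\star$ of \cite{FST26a}. Parts (i) and (ii) below appear there, and we include a short proof. Part (iii) replaces their distributional assumption.

\begin{lemma}[Dual curve]\label{lem:curve}
\leavevmode
\begin{enumerate}
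\item[(i)] The function $a$ is nonincreasing, with values in $[0,A]$.
\item[(ii)] Every action satisfies $w\le rP+a(r)(1-rQ)$ for every $r>0$.
\item[(iii)] $\int_1^\infty a(r)\,dr/r<\infty$. In first-price auctions, $a(r)=0$ for all large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $P\ge wQ$, the ratio in the definition is at most $w$. Its derivative in $r$ is $(wQ-P)/(1-rQ)^2\le0$, and the set of actions with $rQ<1$ shrinks as $r$ grows.

(ii) If $rQ<1$, this is the definition. If $rQ\ge1$, then $w\le P/Q\le rP$, which settles the cases $rQ=1$ and $a(r)=0$. Let $rQ>1$, and let $(w',P',Q')$ be an action with $rQ'<1$. Mixing the two with weights proportional to $1-rQ'$ and $rQ-1$ gives an action with $rQ''=1$. Hence
\[
(1-rQ')(w-rP)+(rQ-1)(w'-rP')\le0 .
\]
Divide by $1-rQ'$ and take the supremum over the second action.

(iii) In first-price auctions $P+Q\ge\E[\vL]$. So $rQ<1$ implies $w-rP\le A+1-r\E[\vL]$, which is negative for large $r$.

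For second-price auctions, let $U_0=\E[\vO\one{\vL=0}]$. Every action has $\mu(w-rP)\le\E[(\vO-\mu r\vL)^+]-R$, and the right side tends to $U_0-R$. So if $R>U_0$, then $a$ eventually vanishes. If $R\le U_0$, let $k=4/\PR[\vL>0]$ and take the constant action $k/r$. It has $U\ge U_0$, so $w\ge0$. For large $r$ it has $rQ=k\,\PR[\vL\ge k/r]\ge2$. Part (ii) then gives
\[
a(r)\le rP=\E[r\vL\one{r\vL<k}].
\]
By Tonelli's theorem, the integral of the right side against $dr/r$ over $(0,\infty)$ is $k\,\PR[\vL>0]=4$.
\end{proof}

Let $\Gamma=\{(r,\alpha):r>0,\ a(r+)\le\alpha\le a(r-)\}$ be the graph of $a$ with its jumps filled in. Taking one-sided limits in (ii) and using linearity in $\alpha$, every action satisfies
\begin{equation}\label{eq:gamma}
w\le rP+\alpha(1-rQ)\qquad\text{for all }(r,\alpha)\in\Gamma .
\end{equation}
Although $a$ may jump, $\Gamma$ has a Lipschitz parametrization. Let $L=A+2$.

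\begin{lemma}[Parametrization]\label{lem:minty}
For every $s\in\mathbb R$ there is a unique $(r(s),\alpha(s))\in\Gamma$ with $r(s)=(2+\alpha(s))e^s$. The function $\alpha$ is $L$-Lipschitz, and $\int_s^\infty\alpha<\infty$.
\end{lemma}

\begin{proof}
The function $\log r-\log(2+a(r))$ increases strictly from $-\infty$ to $\infty$. Once its jumps are filled in, it takes each value $s$ exactly once. For $s<s'$, the differences $\log r(s')-\log r(s)$ and $\log(2+\alpha(s))-\log(2+\alpha(s'))$ are nonnegative and sum to $s'-s$. So $0\le\alpha(s)-\alpha(s')\le L(s'-s)$. Finally, $r(s)>e^s$ gives $\alpha(s)\le a(e^s)$, and Lemma~\ref{lem:curve}(iii) applies.
\end{proof}

\subsection{Bounding the Optimizer's Value in One Round}

We may use any point of $\Gamma$, including points with $r\ne\lambda_t$.

\begin{lemma}\label{lem:round}
Let $(r,\alpha)\in\Gamma$ be determined before round $t$, and let $\tau=r/\lambda_t$. Then
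\[
\E_t[V_t-H_t]\le R+\mu\,\E_t[\tau X_t-\alpha\tau Y_t+\alpha].
\]
\end{lemma}

We prove this by simulating the round with an action against an uncapped learner.

\begin{proof}
Let $\beta$ be the optimizer's bid, a possibly randomized function of $\vO$, and fix $\e\in(0,1)$. Define the action
\[
\hv=\min\{\beta/\lambda_t,\,M_t/\lambda_t,\,2\}\ \text{ in second-price},\qquad
\hv=\min\{\beta/\lambda_t,\,1+\e\}\one{\beta<M_t}\ \text{ in first-price}.
\]
In both formats, $\hv>\vL$ exactly when the optimizer wins and $H_t=0$. Hence $U\ge\E_t[V_t-H_t]$. On that event the action pays at most $X_t+\e\lambda_t$, so $\lambda_tP\le\E_tX_t+\e\lambda_t$. When the real learner wins, the uncapped learner also wins and pays at least as much, so $\lambda_tQ\ge\E_tY_t$. Substitute these three bounds into \eqref{eq:gamma} and let $\e\to0$.
\end{proof}

\subsection{Finding an Appropriate Potential}

Write $z=\log Z$. To a state $(z,u)$ we attach
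\[
s=z-\log(1+u),\qquad\alpha=\alpha(s),\qquad\tau=\frac{r(s)}{\lambda}=\frac{(2+\alpha)u}{1+u},
\qquad W=\int_s^\infty\alpha(y)\,dy+\log\frac{(1+u)^2}{u}.
\]
The potential $W$ is finite, nonnegative and continuously differentiable. Let $\alpha_t,\tau_t,W_t$ be the values at the start of round $t$. Note that $W_1$ does not depend on $T$.

\begin{lemma}\label{lem:potential}
With $\delta_t=1+X_t+Y_t$, in every round
\[
W_{t+1}-W_t\le\eta\big((1-\tau_t)X_t+\alpha_t\tau_tY_t-\alpha_t\big)+3L^2\eta^2\delta_t^2 .
\]
\end{lemma}

Before proving the lemma, we use it to finish the main proof. The optimizer can enlarge the error term by raising the cap, but she pays quadratically to do so.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combining Lemmas~\ref{lem:round} and \ref{lem:potential} and summing over $t$,
\[
\E\sum_tV_t\le RT+\frac{\mu W_1}{\eta}+\E\Big[N+\mu\sum_tX_t+3\mu L^2\eta\sum_t\delta_t^2\Big],
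\]
where $N$ is the number of cap rounds. These rounds cost the optimizer at least $\sum_{j<N}(3+\eta j)\ge\eta N^2/2$. Hence $\sum_tX_t\le\rho T-\eta N^2/2$.

Next, $\delta_t\le1+M_t\le4+\eta N$, and the two budgets give $\sum_t\delta_t\le(2+\rho)T$. With $C=3L^2(2+\rho)$ and $\eta^2T\le1$, we get $3L^2\eta\sum_t\delta_t^2\le C(4/\eta+N)$. Since $R+\mu\rho=\opt$, the excess is at most
\[
\frac{\mu(W_1+4C)}{\eta}+\E\Big[(1+\mu C)N-\frac{\mu\eta N^2}{2}\Big]
\le\frac1\eta\Big(\mu(W_1+4C)+\frac{(1+\mu C)^2}{2\mu}\Big)=O(\sqrt T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
The update \eqref{eq:share} is a composition of three flows in the $(z,u)$-plane. It follows $(\dot z,\dot u)=(1,0)$ for time $\eta$, then $(0,-u)$ for time $\eta X_t$, then $(-1,1-u)$ for time $\eta Y_t$. Along the first flow $\dot s=1$, so $\dot W=-\alpha$. Along the second flow $\dot s=u/(1+u)$, so
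\[
\dot W=-\frac{\alpha u}{1+u}-\frac{2u}{1+u}+1=1-\tau .
\]
Along the third flow $\dot s=-2/(1+u)$, so
\[
\dot W=\frac{2\alpha}{1+u}+\frac{2(1-u)}{1+u}-\frac{1-u}{u}=\frac{2\tau}{u}-\frac{1+u}{u}
=\alpha\tau-\frac{1+u}{u}(\tau-1)^2\le\alpha\tau,
\]
where we used $\alpha=\tau(1+u)/u-2$.

Along every flow $|\dot s|\le2$ and $|\dot u|\le1$. By Lemma~\ref{lem:minty}, $\alpha$ and $\tau$ each change at rate at most $2L$. Since $\alpha\le L$ and $\tau\le L/2$, the product $\alpha\tau$ changes at rate at most $3L^2$. The total time is $\eta\delta_t$, so each of $-\alpha$, $1-\tau$ and $\alpha\tau$ stays within $3L^2\eta\delta_t$ of its initial value. Integrating along the path proves the lemma.
\end{proof}

\section{A Lower Bound for Every Predictable Learner}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We build a distribution whose BSE value is linear in the budget on an interval, and for which the optimizer can attain that value against any bidding rule. Randomizing the budget inside the interval then leaves the benchmark unchanged on average.

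\subsection{The Distribution and its Equilibrium}

Let $\gamma=1/100$ and $\kappa=(3-\gamma)/4$. The learner's value is uniform on $\{1/2,1\}$. Independently, the round is \emph{informed} with probability $1-\gamma$, and then $\vO=\vL$. Otherwise it is \emph{uninformed}, and $\vO=1/(2\sqrt\xi)\le1/4$ for an independent $\xi$ uniform on $[4,4+\gamma/\kappa]$. The optimizer can tell the two cases apart. Define
\[
J=\big[1,\sqrt{4+\gamma/\kappa}-1\big],\qquad \ell(\theta)=\frac{\kappa(1+\theta)}4,\qquad y(\theta)=\frac1{2(1+\theta)} .
\]
On $J$ we have $\ell<3/8$. Let $F(\theta)=\PR[\text{uninformed},\,\vO>y(\theta)]$. It equals $0$ to the left of $J$, $\kappa((1+\theta)^2-4)$ on $J$, and $\gamma$ to the right of $J$.

\begin{lemma}\label{lem:linear}
$\opt(\rho)\le\ell(\rho)$ for all $\rho>0$.
\end{lemma}

\begin{proof}
Take an action with $Q>0$, and let $\theta=P/Q$ and $\sigma=\theta/(1+\theta)$. Then $U=U-(1-\sigma)P+\sigma Q$. We bound the contribution of each value $\vO$ to this expression.

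An informed value contributes at most $\sigma\vO$, with equality if the action wins or has $\hv=\vO$. An uninformed value contributes at most $\sigma/2$ if $\hv\le1/2$, with equality at $\hv=1/2$. It contributes at most $\sigma/2+(\vO-y(\theta))/2$ if $1/2<\hv\le1$, with equality at $\hv=1$. If $\hv>1$, it contributes $(1-\vO)/2$ less than the latter bound. Therefore
\begin{equation}\label{eq:g}
U\le g(\theta):=\kappa\sigma+\tfrac12\E\big[(\vO-y(\theta))^+\one{\text{uninformed}}\big].
\end{equation}
The derivative $g'(\theta)=(\kappa+F(\theta)/4)/(1+\theta)^2$ is continuous, equals $\kappa/4$ on $J$, and is decreasing elsewhere. Also $g(1)=\ell(1)$. So $g=\ell$ on $J$ and $g\le\ell$ everywhere. If $\lambda Q\ge1$, then $\theta\le\lambda P$, so $U\le\ell(\lambda P)$. Averaging proves the lemma.
\end{proof}

Let $b_1$ and $b_2$ be the learner's bids for the values $1/2$ and $1$, and let $b=\max\{b_1,b_2\}$. In this section $X$ denotes the optimizer's actual payment.

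\begin{lemma}\label{lem:response}
For all $\theta\in J$ and $b_1,b_2\ge0$, the optimizer has a \emph{$\theta$-response}, using a coin $\omega$ uniform on $[0,1]$, with $\E Y\ge b/7$ and the following properties.
\begin{enumerate}
\item[(i)] If $b_1<b_2$, then $\E V=\ell(\theta)$ and $\E X=\theta\,\E Y$. The coin matters only in informed rounds. In those, the learner with the $k$-th value pays $b_k\one{\omega\ge x_k}$, for some $x_k\in[1/3,2/3]$.
\item[(ii)] If $b_1\ge b_2$, then $\E V\ge\ell(\theta)+1/10$ and $\E X\le\theta\,\E Y$, and the coin is ignored.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In an uninformed round, bid $b_2$ if $\vO>y(\theta)$ and $b_1$ otherwise. In an informed round with the $k$-th value, outbid the learner if $\omega<x_k$ and bid $b_k$ otherwise. With $F=F(\theta)$, choose $x_1,x_2$ to solve
\[
\tfrac{1-\gamma}2x_1+\tfrac F2=\theta\big(\tfrac{1-\gamma}2(1-x_1)+\gamma-F\big),\qquad
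\tfrac{1-\gamma}2x_2=\theta\big(\tfrac{1-\gamma}2(1-x_2)+\tfrac F2\big).
\]
Both solutions are within $2\gamma/(1-\gamma)$ of $\theta/(1+\theta)$, so they lie in $[1/3,2/3]$. The equations say that the optimizer pays $b_k$ exactly $\theta$ times as often as the learner does. So $\E X=\theta\,\E Y$. Also $\E Y\ge\frac{1-\gamma}6b_2\ge b/7$. The value $\E V$ is the same for all $b_1<b_2$. For $(b_1,b_2)=(1/2,1)$ the response attains equality in \eqref{eq:g}, so $\E V=\ell(\theta)$.

(ii) Win the informed rounds with value $1$, bid $b_1$ in the other informed rounds, and bid $0$ in uninformed rounds. Then $\E V=\frac{1-\gamma}2$ and $\E X=\frac{1-\gamma}2b_2\le\frac{1-\gamma}2b_1=\E Y$.
\end{proof}

In particular $\opt(\rho)=\ell(\rho)$ on $J$, and Lemma~\ref{lem:dual} holds there with $\mu=R=\kappa/4$. So the constant in Theorem~\ref{thm:main} is uniform over $\rho\in J$, and the upper and lower bounds match.

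\subsection{The Optimizer's Strategy}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\theta_1$ be the midpoint of $J$. Set $\delta=|J|/224$, $T_0=\lfloor\delta T\rfloor$ and $h=\sqrt{\delta T/2}$. Draw independent uniform coins $\omega_1,\dots,\omega_T$. For $t\le T_0$, let $\iota_t=h$ if $\omega_t>1/2$ and $\iota_t=-h$ otherwise, except that $\iota_t=0$ once a partial sum has reached $\delta T$ in absolute value. By Kolmogorov's inequality, the exception occurs with probability at most $1/2$. All partial sums are at most $2\delta T$ in absolute value. We give the optimizer the budget
\[
\rho T=\theta_1T+1+\sum_{t\le T_0}\iota_t .
\]
Then $\rho\in J$ and $\E[\opt(\rho)T]\le\ell(\theta_1)T+1$. We describe a strategy that respects this budget for every outcome of the coins and has expected value $\ell(\theta_1)T+\Omega(\sqrt T)$. Fixing the best outcome of the coins then proves the theorem. Below, $\E_t$ conditions on past coins but not on $\omega_t$ or later ones.

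Let $B_t$ be the learner's remaining budget before round $t$, and let $\iota_t=0$ for $t>T_0$. The optimizer maintains a ratio $\theta_t>0$, which will always satisfy
\[
\theta_{t+1}\le\theta_t+\frac{\theta_tY_t-X_t}{B_t}+\frac{\iota_t}{B_{t+1}}
\]
until she turns to her reserve of $1$. Because $X_tY_t=0$, this implies $\theta_{t+1}B_{t+1}\le\theta_tB_t-X_t+\iota_t$. So after round $T_0$ her remaining budget is at least $1+\theta_tB_t$. We track $\Phi_t=\sum_{s<t}V_s+(T-t+1)\ell(\theta_t)$, which starts at $\ell(\theta_1)T$, ends at her total value, and satisfies
\[
\Phi_{t+1}-\Phi_t=V_t-\ell(\theta_t)+(T-t)\tfrac\kappa4(\theta_{t+1}-\theta_t).
\]

\itparagraph{Phase 1, $t\le T_0$}
She updates $\theta_t$ with equality and bids as follows.
\begin{itemize}
\item If $b\le1/2$, she wins the item.
\item If $b>12$, she bids $\min\{b_k,12\}$ in informed rounds with the $k$-th value, and $0$ otherwise.
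\item Otherwise she plays the $\theta_t$-response with coin $\omega_t$.
\end{itemize}
All payments are at most $12$. So she stays within her budget, $T/2\le B_{t+1}\le T$, and $(T-t)/B_t\in[1/2,2]$. The terms $(\theta_tY_t-X_t)/B_t$ move $\theta$ by at most $48\delta$ in total. The weights $1/B_{t+1}$ are nondecreasing, so by Abel summation the terms $\iota_t/B_{t+1}$ move it by at most $8\delta$. Hence $|\theta_t-\theta_1|\le|J|/4$ for all $t\le T_0+1$.

In the first two cases, and in case (ii) of Lemma~\ref{lem:response}, the payment $Y_t$ is independent of $\omega_t$, so $\E_t[\iota_t/B_{t+1}]=0$. The expected increase of $\Phi$ is then at least
\[
\tfrac34(1-\gamma)-\tfrac38-2\cdot\tfrac\kappa4\cdot\tfrac12,\qquad
-\tfrac38+\tfrac12\cdot\tfrac\kappa4\cdot6(1-\gamma),\qquad\text{or}\qquad\tfrac1{10},
\]
respectively, and each of these is at least $1/10$. In case (i) the expected increase is $(T-t)\frac\kappa4\E_t[\iota_t/B_{t+1}]$. We have $\E_t[\iota_t\one{\omega_t\ge x_k}]=|\iota_t|\min\{x_k,1-x_k\}\ge|\iota_t|/3$, and $b_2>1/2$. Therefore
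\[
\E_t\Big[\frac{\iota_t}{B_{t+1}}\Big]\ge\frac{1-\gamma}2\cdot\frac{|\iota_t|}3\Big(\frac1{B_t-b_2}-\frac1{B_t}\Big)\ge\frac{(1-\gamma)|\iota_t|}{12T^2}.
\]
In all cases the expected increase is at least $|\iota_t|/(200T)$. Summing,
\[
\E\Phi_{T_0+1}-\Phi_1\ge\frac{T_0h}{400T}=\Omega(\sqrt T).
\]

\itparagraph{Phase 2, $t>T_0$}
Let $K=T^{1/3}$. She follows the first rule that applies.
\begin{enumerate}
\item If $\theta_t\notin J$, she bids $0$ from now on and freezes $\theta$.
\item If $B_t\le1/T$, she freezes $\theta$ and wins all remaining rounds, paying from her reserve of $1$.
\item If $b>B_t/K$, she bids $b_k$ in informed rounds with the $k$-th value and $0$ otherwise, and keeps $\theta$ fixed.
\item Otherwise she plays the $\theta_t$-response and adds $\Delta_t=(\theta_tY_t-X_t-\E_t[\theta_tY_t-X_t])/B_t$ to $\theta$.
\end{enumerate}
Rule 4 respects the required inequality because $\E_t[\theta_tY_t-X_t]\ge0$. It has $|\Delta_t|\le4b/B_t\le4/K$, so $\theta$ stays positive and she never overspends. Under rules 2 and 4, $\Phi$ does not decrease in expectation. Each use of rule 3 loses at most $1$, and rule 1 loses at most $T$ in total.

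Over the rounds with $B_t>1/T$ we have $\sum_tY_t/B_t\le2\log T+1$, because each term except the last is at most $\log(B_t/B_{t+1})$. Under rule 3, $\E_t[Y_t/B_t]\ge1/(7K)$. So this rule is used $O(K\log T)$ times in expectation.

It remains to show that rule 1 is rarely reached. Under rule 4, $\E_t\Delta_t^2\le16b/(KB_t)\le112\,\E_tY_t/(KB_t)$ and $Y_t/B_t\le1/K$. Let $s=\pm\sqrt K/16$. Using $e^x\le1+x+x^2$ for $x\le1$, we get for $K\ge16$
\[
\E_t\,e^{s\Delta_t-Y_t/B_t}\le1-\frac{\E_tY_t}{B_t}\Big(1-\frac{224s^2}K-\frac2K\Big)\le1 .
\]
The same bound is trivial under rule 3, where we set $\Delta_t=0$. So the product of these exponentials is a nonnegative supermartingale. Leaving $J$ requires $\theta$ to move by $|J|/4$. By the maximal inequality, this has probability at most $2eT^2e^{-\sqrt K|J|/64}=o(1/T)$.

Phase 2 therefore loses $O(T^{1/3}\log T)$ in expectation, and $\E\Phi_{T+1}\ge\ell(\theta_1)T+\Omega(\sqrt T)$.
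\end{proof}

\appendix

\section{Regret of the Share Controller}\label{app:regret}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Assume without loss of generality that $\bar d\ge2$. Sums are over $I$, and constants depend only on $\bar d$. Let $\nu=\E[\vL(1-x)]$ be the value that the benchmark gives up per round. We must show that the learner gives up at most $\nu|I|+O(\sqrt T)$ in expectation.

A cap round in $I$ requires $M_t<\bar d$, so there are $O(1/\eta)$ of them. In every other round she gives up exactly $X_t/\lambda_t\le1$. By \eqref{eq:pi} and $X_t\le\bar d$, we have $\eta X_t/\lambda_t\le e^\eta\pi_{t+1}-\pi_t+\eta^2\bar d/2$. Since $0\le\pi_t\le1$, this gives $\sum X_t/\lambda_t\le\sum\pi_t+O(\sqrt T)$. It remains to bound $\E\sum(\pi_t-\nu)$.

Let $m_t=\log Z_t+u_t\ge-\log2$. By \eqref{eq:share}, $m_{t+1}-m_t=\eta(1-u_t(X_t+Y_t))+O(\eta^2)$. Let $D_t=1-u_t\E_t[X_t+Y_t]$. We have $X_t+Y_t\le\min\{\lambda_t\vL,d\}\le dx+\lambda_t\vL(1-x)$. Hence
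\[
D_t\ge1-u_t\bar d\qquad\text{and}\qquad D_t\ge1-u_t(1+\lambda_t\nu)=Z_t(\pi_t-\nu).
\]
The function $\varphi(u)=(1-u)e^u$ is strictly decreasing on $[0,1]$, and $\pi_t=\varphi(u_t)e^{-m_t}$. Define $\bar u(m)\in[1/\bar d,1]$ by $\varphi(\bar u(m))=\min\{\nu e^m,\varphi(1/\bar d)\}$, and let $\psi(m)=e^{\bar u(m)-m}$. Then $\psi(m_t)Z_t=e^{\bar u(m_t)-u_t}$. We claim that $\psi(m_t)D_t\ge\pi_t-\nu$.
\begin{itemize}
\item If $\pi_t\ge\nu$, then $u_t\le\bar u(m_t)$, so $\psi(m_t)Z_t\ge1$ and the second bound on $D_t$ applies.
\item If $\pi_t<\nu$ and $u_t>1/\bar d$, then $u_t>\bar u(m_t)$, so $\psi(m_t)Z_t\le1$ and the second bound applies again.
\item If $\pi_t<\nu$ and $u_t\le1/\bar d$, then $D_t\ge0$ by the first bound.
\end{itemize}
The function $\bar u$ is continuous, and its derivative is piecewise $0$ or $-(1-\bar u)/\bar u$. So it is $\bar d$-Lipschitz. On $[-\log2,\infty)$, the function $\psi$ is therefore bounded and Lipschitz, and $\Psi(m)=\int_m^\infty\psi$ lies in $[0,2e]$. We conclude that
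\[
\E_t[\Psi(m_t)-\Psi(m_{t+1})]\ge\eta\,\psi(m_t)D_t-O(\eta^2)\ge\eta(\pi_t-\nu)-O(\eta^2).
\]
Summing gives $\E\sum(\pi_t-\nu)\le O(1/\eta+\eta T)=O(\sqrt T)$.
\end{proof}

\section{The Proportional Controller without Distributional Assumptions}\label{app:prop}

In this appendix and the next, $X_t$ is the optimizer's actual payment. Suppose the learner bids $\lambda_t\vL$ with $\lambda_t>0$, and let $\lambda_t\le r\le k\lambda_t$. Apply Lemma~\ref{lem:curve}(ii) to the action $\min\{\beta/\lambda_t,2\}$, where $\beta$ is the optimizer's bid. This gives
\begin{equation}\label{eq:plain}
\E_tV_t\le R+\mu\,\E_t\big[kX_t+a(r)(1-Y_t)\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prop}(b)]
We follow the smoothing argument of \cite{FST26a}, but on a logarithmic scale. Assume $\eta\le1/2$, and ignore the first round so that $\lambda_t>0$. Redefine $a(r)=A$ for $r\le1$. Since $Q\le1$, this preserves Lemma~\ref{lem:curve}. Let $\sigma=\sqrt\eta$ and $\bar a(\lambda)=\sigma^{-1}\int_0^\sigma a(\lambda e^y)\,dy$. By averaging, \eqref{eq:plain} holds with $k=e^\sigma$ and with $\bar a(\lambda_t)$ in place of $a(r)$.

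Almost everywhere $|\bar a'(\lambda)|\le A/(\sigma\lambda)$, and $\bar a'=0$ for $\lambda<1/e$. So $|\bar a'(\lambda)|\le4A/(\sigma(1+\lambda))$. Let $\Lambda=1+\eta T$, which bounds every $\lambda_t$, and let $G(\lambda)=\int_\lambda^\Lambda\bar a$. We have $\lambda_{t+1}\ge\lambda_t/2$ and $(1-Y_t)^2\le(1+Y_t)(1+\lambda_t)$. Taylor's theorem then gives
\[
G(\lambda_{t+1})-G(\lambda_t)\le-\eta\,\bar a(\lambda_t)(1-Y_t)+4A\eta^2(1+Y_t)/\sigma .
\]
Summing and using both budgets, the excess is at most
\[
O(1)+\mu\Big((e^\sigma-1)\rho T+\frac{8A\eta T}\sigma+\frac1\eta\Big(A+\int_1^\Lambda a(r)\,dr\Big)\Big).
\]
In first-price auctions the integral is bounded, by Lemma~\ref{lem:curve}(iii). In general $a(r)\log r\le2\int_{\sqrt r}^ra(y)\,dy/y\to0$, so the integral is $o(\Lambda/\log\Lambda)$. Setting $\eta=T^{-2/3}$ proves both claims.
\end{proof}

\section{First-price Auctions without Announced Prices}\label{app:first}

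\begin{theorem}
In first-price auctions there is a deterministic pacing learner that observes only her own payments, never exceeds her budget, and holds the excess to $O(\sqrt T\log^{3/2}T)$ for every distribution.
\end{theorem}

\begin{proof}
Let $\Lambda=\log T$, and take $T$ large enough that $a(r)=0$ for $r\ge\Lambda$. For $0\le j\le\lceil T\Lambda\rceil$ let $\phi_j(\lambda)=\min\{1,\max\{0,j+1-T\lambda\}\}$, and add the function $\phi_*\equiv-1$. The learner runs exponential weights over these functions, with gains $\phi(\lambda_t)(1-Y_t)$. For $n$ experts with gains in $[-C,C]$, this algorithm guarantees at all times that each expert's total gain exceeds the total weighted-average gain by at most $O(C\sqrt{T\log n})$ \cite[Chapter 2]{CL06}.

Let $\bar\phi_t$ be the weighted average of the functions in round $t$. It is continuous, and it is negative at $\Lambda+2$. The learner bids $\lambda_t\vL$, where $\lambda_t$ is the smallest $\lambda\ge1$ with $\bar\phi_t(\lambda)\le0$. Either $\bar\phi_t(\lambda_t)=0$, or $\lambda_t=1$ and $Y_t\le1$. In both cases $\bar\phi_t(\lambda_t)(1-Y_t)\le0$. So every function has total gain at most $E=O(\Lambda\sqrt{T\log T})$ at all times. The learner stops when less than $\Lambda+2$ of her budget remains. By the bound for $\phi_*$, at most $E+\Lambda+2$ rounds are then left.

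Let $r_j=(j+1)/T$ and $\bar a=\sum_j(a(r_j)-a(r_{j+1}))\phi_j$. The coefficients are nonnegative and sum to at most $A$, so $\sum_t\bar a(\lambda_t)(1-Y_t)\le AE$ over the rounds before she stops. Moreover, $\bar a(\lambda)$ is a convex combination of values $a(r)$ with $r\in[\lambda,\lambda+2/T]$. Hence \eqref{eq:plain} holds with $k=1+2/T$ and with $\bar a(\lambda_t)$ in place of $a(r)$. Summing it bounds the excess by $O(E)$.
\end{proof}

\end{document}
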